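\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Closed form and bilinear relations for the ``mirror'' ABJ partition function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $S^3$ partition function of the $U(N)_k\times U(N+M)_{-k}$ ABJ theory is known to reduce to an $N$-dimensional ``mirror'' integral. We carry out this integral. For every $N$, every positive integer $k$, all $0\le M\le k$ and two real masses, the result is a finite sum of explicit products over $k$-tuples of Young diagrams. From the same integral we also prove, for real $k>0$, the functional equations conjectured by Grassi, Hatsuda and Mari\~no, the $q$-Painlev\'e equation of Bonelli, Grassi and Tanzini, and its two-mass extension conjectured by Nosaka. The proofs use neither dualities nor topological strings.
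\end{abstract}

\section{Introduction}
\label{sec:intro}

Much of what is known exactly about multiple M2-branes comes from a matrix model. Localization \cite{KWY} turns the $S^3$ partition function of the ABJM theory \cite{ABJM} into a finite-dimensional integral, and this integral describes an ideal Fermi gas \cite{MP}. Adding $M$ fractional branes gives the ABJ theory \cite{ABJ}, with gauge group $U(N)_k\times U(N+M)_{-k}$ and $0\le M\le k$.

Our subject is the ABJ matrix model with two real masses $m_1,m_2$. Up to a conventional phase it reads
\begin{equation}
Z(N,M)=\frac{1}{N!(N+M)!}\int\frac{d^{N+M}\mu}{(2\pi)^{N+M}}\frac{d^N\nu}{(2\pi)^N}\,
e^{-\frac{ik}{4\pi}(\sum_j\mu_j^2-\sum_a\nu_a^2)}\,\Delta(\mu;\nu-m_1)\,\Delta(\mu;\nu+m_2),
\label{model}
\end{equation}
where
\[
\Delta(\mu;\nu)=\frac{\prod_{j<l}\sh(\mu_j-\mu_l)\prod_{a<b}\sh(\nu_a-\nu_b)}{\prod_{j,a}2\cosh\frac{\mu_j-\nu_a}{2}},
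\qquad \sh x=2\sinh\frac x2 .
\]
The oscillatory integral is defined by inserting $e^{-\varepsilon(\sum\mu_j^2+\sum\nu_a^2)}$ and letting $\varepsilon\to0_+$. We allow any real $k>0$. Negative levels follow by complex conjugation.

For zero masses, Awata, Hirano and Shigemori \cite{AHS} proposed an $N$-dimensional ``mirror'' form of \eqref{model}. Honda \cite{Honda} derived it, directly for $2M\le k+1$ and through Seiberg-like duality otherwise. Honda and Okuyama \cite{HO} moved it to a symmetric contour, and Nosaka \cite{N20,N24} included the masses. With $\rho_r=\frac{M+1}{2}-r$, the formula is
\begin{equation}
\frac{Z(N,M)}{Z(0,M)}=\frac1{N!}\int_{\mathbb R^N}d^Np\,\prod_{a=1}^NV_M(p_a)\,\det_{a,b}K(p_a-p_b),
\label{mirror}
\end{equation}
where
\begin{gather}
V_M(p)=\frac{e^{im_1p}}{2\cosh\pi(p+\frac{iM}2)}\prod_{r=1}^M\frac{\sinh\frac{\pi(p+i\rho_r)}k}{\cosh\big(\frac{\pi(p+i\rho_r)}k+\frac{m_2}2\big)},
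\qquad K(p)=\frac1{2k\cosh\big(\frac{\pi p}k-\frac{m_2}2\big)},
\label{VK}\\
Z(0,M)=e^{-\frac{i\pi M^2}4-\frac{i\pi M(M^2-1)}{6k}}\,k^{-\frac M2}\prod_{1\le r<r'\le M}2\sin\frac{\pi(r'-r)}k .
\nonumber
\end{gather}
Hence $\Xi_M(z)=\sum_Nz^NZ(N,M)/Z(0,M)$ is a Fredholm determinant. To our knowledge, two problems about \eqref{mirror} have remained open.
\begin{itemize}
\item For $k\ge2$ the integral has been evaluated only one rank at a time \cite{HO,N20}. For $k=1$, Gaiotto and Okazaki \cite{GO} gave a sum over Young diagrams in the dual Yang-Mills theory with one flavor. He and Nosaka \cite{HN} computed the Yang-Mills integral with several flavors for $N\le3$ and conjectured such a sum for all $N$.
\item The exact values obey bilinear relations in $M$. These were observed by Grassi, Hatsuda and Mari\~no \cite{GHM}, recast as the $q$-Painlev\'e III$_3$ equation by Bonelli, Grassi and Tanzini \cite{BGT}, and extended to nonzero masses by Nosaka \cite{N20,N24}. The evidence consists of low orders in $z$ and of arguments that assume the conjectured large-$z$ form of $\Xi_M$ \cite{Okuyama,BS}. The question of a direct derivation is raised in \cite{HN}.
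\end{itemize}

We solve both problems. First let $k$ be a positive integer, $0\le M\le k$ and $m_1m_2\ne0$. Put
\begin{gather}
\epsilon=m_2+i\pi,\qquad y=(-1)^ke^{-km_1},\qquad g(u)=\frac{\sh^2u}{\sh(u-\epsilon)\sh(u+\epsilon)},\nonumber\\
\{d_1,\dots,d_k\}=\Big\{\tfrac{i\pi}k(M-1+2r)\Big\}_{r=1}^{k-M}\cup\Big\{\tfrac{i\pi}k(k-M-1+2r)-m_2\Big\}_{r=1}^{M}.
\label{poles}
\end{gather}
Let $\lambda=(\lambda_1,\dots,\lambda_k)$ be a $k$-tuple of Young diagrams with $|\lambda|$ boxes in total. A box $s\in\lambda_\alpha$ in row $j_s$ and column $l_s$ has hook length $h_s$ and position $u_s=d_\alpha+(l_s-j_s)\epsilon$. We prove that
\begin{equation}
\boxed{\begin{aligned}
\frac{Z(N,M)}{Z(0,M)}=(-i^{-k-M})^N\sum_{|\lambda|=N}\;
&\prod_{\alpha=1}^k\prod_{s\in\lambda_\alpha}
\frac{y^{\,j_s-1}\,e^{\frac{ikm_1}{2\pi}u_s}}{(1-y^{h_s})\,\sh(h_s\epsilon)\prod_{\beta\ne\alpha}\sh(u_s-d_\beta)}\\
&\times\prod_{\alpha<\beta}\;\prod_{s\in\lambda_\alpha,\,s'\in\lambda_\beta}g(u_s-u_{s'}).
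\end{aligned}}
\label{sum}
\end{equation}
Every term is finite, and vanishing masses are reached as a limit of the sum.

Next let $k>0$ be real, $0\le M<k$ and $m_\pm=\frac12(m_1\pm m_2)$. We prove that
\begin{equation}
\boxed{\;c_M\,\Xi_{M+1}(z)\,\Xi_{M-1}(z)=\Xi_M(e^{m_-}z)\,\Xi_M(e^{-m_-}z)-e^{\frac{2\pi iM}k}\,\Xi_M(-e^{m_+}z)\,\Xi_M(-e^{-m_+}z).\;}
\label{bilinear}
\end{equation}
Here $c_M=1-e^{2\pi iM/k}$ for $M>0$ and $c_0=z/k$. The function $\Xi_{-1}(z)=\overline{\Xi_1(\bar z)}$ describes the theory with the extra rank on the other node. For $M>0$, \eqref{bilinear} is the relation conjectured in \cite{N24}, whose fugacity is $(-1)^Me^{-Mm_+}z$. For zero masses it is the $q$-Painlev\'e equation of \cite{BGT}, whose fugacity is $i^{-M}z$.

Finally, for zero masses $V_M$ is even, so $\Xi_M=\Xi_M^+\Xi_M^-$ splits into determinants on even and odd functions. For $0<M<k$ and $\sigma=\pm$ we prove
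\begin{gather}
\Xi^{\sigma}_{M-1}(z)\,\Xi^{-\sigma}_{M+1}(z)+\sigma e^{\frac{i\pi M}k}\,\Xi^{\sigma}_{M-1}(-z)\,\Xi^{-\sigma}_{M+1}(-z)=\big(1+\sigma e^{\frac{i\pi M}k}\big)\,\Xi_M(z),
\label{wronskian}
\end{gather}
and for every $k>0$ we prove
\begin{equation}
\Xi_1^+(z)\,\Xi_1^+(-z)+\frac z{4k}\,\Xi_1^-(z)\,\Xi_1^-(-z)=\Xi_0(z).
\label{wronskian0}
\end{equation}
These are the functional equations conjectured in \cite{GHM}.

Section~\ref{sec:proof} contains the proofs, and section~\ref{sec:discussion} discusses what they leave open.

\section{Proof}
\label{sec:proof}

We need \eqref{mirror} for all real $k>0$ and all integers $0\le M<k+1$. The derivations in \cite{Honda,N20} use delta functions at complex points, and duality is unavailable for non-integer $k$. We therefore begin by rearranging the argument of \cite{Honda} so that every step converges absolutely.

The generalized Cauchy identity \cite{Honda,MM} can be written as
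\begin{equation}
\Delta(\mu;\nu)=\det\left[\;e^{\rho_r\mu_j}\;\middle|\;\frac{e^{-M(\mu_j-\nu_a)/2}}{2\cosh\frac{\mu_j-\nu_a}2}\;\right],
\label{cauchy}
\end{equation}
with rows $j$, then $M$ columns $r$ and $N$ columns $a$. Fix $0<2\delta<\min(1,k+1-M)$, and set $L=\mathbb R+i\delta$ and $f(p)=1/\big(2\cosh\pi(p-\frac{iM}2)\big)$. For $|\Im x|<\pi$ we have
\[
\frac{e^{-Mx/2}}{2\cosh\frac x2}=\int_{\mathbb R+iM/2}dp\,f(p)\,e^{ipx}.
\]
Move this contour to $L$. The poles crossed are among the points $-i\rho_r$. Their residues are multiples of the first $M$ columns of \eqref{cauchy} and drop out of the determinant. Thus, for $|\Im(\mu_j-\nu_a)|<\pi$,
\begin{equation}
\Delta(\mu;\nu)=\int_{L^N}d^Np\,\prod_af(p_a)e^{-ip_a\nu_a}\,\det_{j,l}e^{iP_l\mu_j},
\qquad P=(-i\rho_1,\dots,-i\rho_M,p_1,\dots,p_N).
\label{fourier}
\end{equation}
Note also that $\Delta(-\mu;-\nu)=\chi\,\Delta(\mu;\nu)$ with $\chi=(-1)^{NM+M(M-1)/2}$.

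In the damped version of \eqref{model}, use \eqref{fourier} for $\Delta(\mu;\nu-m_1)$, and use it with momenta $p'$ for $\Delta(-\mu;-\nu-m_2)$. By the Andr\'eief identity, the $\mu$ integrals give $(N+M)!\det G(P_j-P'_l)$, where
\[
G(x)=\frac{e^{-x^2/4A}}{2\sqrt{\pi A}},\qquad A=\varepsilon+\frac{ik}{4\pi}.
\]
The $\nu$ integrals give $\prod_a\overline{G(p_a-p'_a)}$. Since $\Re\frac1{4A}\ge0$ and $|\frac1{4A}|\le\frac\pi k$, we have $|G(x+i\eta)|\le C_\eta\, e^{2\pi|\eta x|/k}$ for real $x,\eta$, uniformly in $\varepsilon$.

The differences $p_a-p_b'$ are real. An entry that pairs a momentum with some $-i\rho_r$ has $|\eta|\le\frac{M-1}2+\delta<\frac k2$. Each momentum occurs in only one entry of each term of the determinant, while $f(p)=O(e^{-\pi|p|})$. Dominated convergence therefore applies, and $\varepsilon\to0_+$ gives
\[
Z(N,M)=\frac{\chi\,e^{-\frac{i\pi M}4-\frac{i\pi M(M^2-1)}{6k}}}{N!\,k^{N+\frac M2}}
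\int_{L^{2N}}d^Np\,d^Np'\prod_af(p_a)f(p'_a)\,e^{im_1p_a+ip'_a(m_2+\frac{2\pi}kp_a)}\,\det_{j,l}e^{-\frac{2\pi i}kP_jP'_l}.
\]
Here we used $\sum_r\rho_r^2=M(M^2-1)/12$.

The $p'$ integral is again of the form \eqref{fourier}, and the condition on imaginary parts holds because $M-1+2\delta<k$. It equals $\chi\,\Delta(\frac{2\pi}kP;\frac{2\pi}kp+m_2)$. Write this out as a product. The factors containing only the $\rho_r$ complete $Z(0,M)$. The mixed factors turn $f(p_a)e^{im_1p_a}$ into $V_M(p_a)$. The remaining factors form the Cauchy determinant $k^N\det K(p_a-p_b)$. This gives \eqref{mirror} on the contour $L$.

In \eqref{VK}, the numerator cancels the $M$ central poles of $1/\cosh\pi(p+\frac{iM}2)$. Hence $V_M$ is holomorphic and $O(e^{-\pi|p|})$ in the strip
\begin{equation}
2|\Im p|<1+\min(M,k-M).
\label{strip}
\end{equation}
The determinant depends only on differences, so all contours can be moved together inside this strip. Moving them to $\mathbb R$ proves \eqref{mirror}. The contour reached in \cite{Honda} is $\Im p=M/2$. It meets the edge of the strip at $2M=k+1$, which explains the case distinction there.

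\subsection{For integer $k$}
\label{sec:integer}

We now prove \eqref{sum}. Define
\begin{equation}
\mathcal C_n(p)=\prod_{r=1}^n2\cosh\frac\pi k\Big(p+i\big(\tfrac{n+1}2-r\big)\Big).
\label{Cn}
\end{equation}
For integer $k$ and $0\le M\le k$ we have
\[
2\cosh\pi\big(p+\tfrac{iM}2\big)=i^M\,\mathcal C_{k-M}(p)\prod_{r=1}^M2\sinh\frac{\pi(p+i\rho_r)}k .
\]
Indeed, both sides are $e^{-\pi p}$ times a polynomial of degree $k$ in $e^{2\pi p/k}$, with the same zeros and leading coefficient. With $u=2\pi p/k$, it follows that
\begin{equation}
V_M(p)=\frac{i^{-M}e^{im_1p}}{\mathcal C_{k-M}(p)\,\mathcal C_M\big(p+\frac{km_2}{2\pi}\big)}=i^{-k-M}v(u),
\qquad v(u)=\frac{e^{\frac{ikm_1}{2\pi}u}}{\prod_{\alpha=1}^k\sh(u-d_\alpha)} .
\label{flavors}
\end{equation}
So \eqref{mirror} is the integral of a Yang-Mills theory with one adjoint and $k$ fundamental hypermultiplets, at special complex masses.

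The Cauchy formula gives $\det K(p_a-p_b)=K(0)^N\prod_{a<b}g(u_a-u_b)$, and $K(0)=i/(k\sh\epsilon)$. Therefore
\begin{equation}
\frac{Z(N,M)}{Z(0,M)}=\Big(\frac{-i^{-k-M}}{\sh\epsilon}\Big)^NJ_N[v;0],\qquad
J_n[v;H]=\frac1{n!}\int_{(\mathbb R+iH)^n}\prod_a\frac{v(u_a)\,du_a}{2\pi i}\prod_{a<b}g(u_a-u_b).
\label{J}
\end{equation}

We evaluate $J_N$ by raising all contours together, so that no pole of $g(u_a-u_b)$ is ever crossed. Take $m_1>0$, so that $|y|<1$. For the moment, treat $\epsilon$ and the $d_\alpha$ as independent parameters with imaginary parts in $(0,2\pi)$. Choose them generically, so that the heights $\Im(d_\alpha+c\epsilon)+2\pi n$, with $c,n\in\mathbb Z$, are distinct for distinct $(\alpha,c,n)$.

For a tuple $\lambda$, put $v_\lambda(u)=v(u)\prod_{s\in\lambda}g(u-u_s)$. We use two identities familiar from Kerov's transition measure \cite{Kerov}. The first is
\begin{equation}
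R_{\lambda_\alpha}(u):=\frac{\prod_{s\in\lambda_\alpha}g(u-u_s)}{\sh(u-d_\alpha)}
=\frac{\prod_{s\text{ removable from }\lambda_\alpha}\sh(u-u_s)}{\prod_{s\text{ addable to }\lambda_\alpha}\sh(u-u_s)} ,
\label{corners}
\end{equation}
which follows by telescoping along each row. The second states that, for an addable box $s$,
\begin{equation}
\Res_{u=u_s}R_{\lambda_\alpha}(u)=\sh\epsilon\;\frac{\mathcal H(\lambda_\alpha)}{\mathcal H(\lambda_\alpha+s)},
\qquad \mathcal H(\lambda_\alpha)=\prod_{s'\in\lambda_\alpha}\sh(h_{s'}\epsilon).
\label{hooks}
\end{equation}
To see this, note that adding $s$ creates one hook of length one and lengthens by one the hooks in its row and column. Over a block of columns of equal height, or of rows of equal length, the ratio of old to new factors telescopes to $\sh(u_s-u_{s'})/\sh(u_s-u_{s''})$. Here $s'$ and $s''$ are the removable and addable corners at the ends of the block. Together these are the factors in the residue of \eqref{corners}.

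By \eqref{corners}, the poles of $v_\lambda$ are simple and lie at $w=u_s+2\pi i\ell$, with $s$ addable and $\ell\in\mathbb Z$. Since $g$ is $2\pi i$-periodic, $v_\lambda(u+2\pi i)=y\,v_\lambda(u)$. Also, $v_\lambda$ decays exponentially along horizontal lines.

Let the contours of $J_n[v_\lambda;H]$ pass one such pole $w$, one variable at a time. Once a variable has taken the residue, the others see the weight $v_\lambda(u)g(u-w)=v_{\lambda+s}(u)$, which is regular at $w$. There are thus $n$ equal residue terms. Raising $H$ by $2\pi$ multiplies $J_n$ by $y^n$, so the contours can be sent to infinity. We obtain
\begin{equation}
J_n[v_\lambda;H]=\sum_{\substack{s\text{ addable},\ \ell\in\mathbb Z\\ \Im u_s+2\pi\ell>H}}
y^{\ell}\,\Big(\Res_{u=u_s}v_\lambda\Big)\,J_{n-1}\big[v_{\lambda+s};\,\Im u_s+2\pi\ell\big].
\label{recursion}
\end{equation}
The sums over $\ell$ are convergent geometric series.

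Iterate \eqref{recursion} from the empty tuple and $H=0$. A term of the result is a tuple $\lambda$ with $N$ boxes, together with integers $\ell_s$ whose heights $\Im u_s+2\pi\ell_s$ are positive and increase along rows and columns. Each such choice occurs exactly once, since sorting the heights recovers the order in which the boxes were added.

Because $0<\Im d_\alpha,\Im\epsilon<2\pi$, the height condition says that the $\ell_s$ are nonnegative, weakly increasing along rows and strictly increasing down columns. They form semistandard tableaux. The principal specialization of Schur functions \cite[I.3, Ex.~2 and I.5]{Mac} then gives
\begin{equation}
\sum_{\{\ell_s\}}y^{\sum_s\ell_s}=\prod_\alpha s_{\lambda_\alpha}(1,y,y^2,\dots)=\prod_{s\in\lambda}\frac{y^{\,j_s-1}}{1-y^{h_s}} .
\label{schur}
\end{equation}
By \eqref{hooks}, the product of the $N$ residues does not depend on the order of the boxes. It equals
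\begin{equation}
(\sh\epsilon)^N\prod_\alpha\bigg[\frac1{\mathcal H(\lambda_\alpha)}\prod_{s\in\lambda_\alpha}\frac{e^{\frac{ikm_1}{2\pi}u_s}}{\prod_{\beta\ne\alpha}\sh(u_s-d_\beta)}\bigg]
\prod_{\alpha<\beta}\;\prod_{s\in\lambda_\alpha,\,s'\in\lambda_\beta}g(u_s-u_{s'}).
\label{residues}
\end{equation}
Inserting \eqref{schur} and \eqref{residues} into \eqref{J} yields the sum in \eqref{sum}.

It remains to remove the assumptions on the parameters. The integral and each term of the sum are continuous in $(d_\alpha,\epsilon)$ as long as
\begin{equation}
\Re\epsilon\ne0,\qquad d_\alpha-d_\beta\notin\epsilon\mathbb Z+2\pi i\mathbb Z\quad(\alpha\ne\beta).
\label{nonresonant}
\end{equation}
The values \eqref{poles} satisfy this condition. Within one family the real parts agree, and $d_\alpha-d_\beta=2\pi in/k$ with $0<|n|<k$. For $d_\alpha$ in the first family and $d_\beta$ in the second, the real parts force the multiple of $\epsilon$ to be one, and
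\[
d_\alpha-d_\beta-\epsilon=\frac{2\pi i}k(M-k+r-r'),\qquad 1-k\le M-k+r-r'\le-1 .
\]
Finally, the integral is holomorphic in $|\Im m_1|<\pi$ and the sum is meromorphic in $m_1$, so the identity extends to $m_1<0$. This proves \eqref{sum}.

\subsubsection*{Remark}
For $k=2$, formula \eqref{sum} gives
\[
Z(2,0)=\frac{1-\cos(m_1m_2/\pi)}{16\sinh^2m_1\sinh^2m_2},\qquad
\frac{Z(1,1)}{Z(0,1)}=\frac{e^{-im_1m_2/\pi}-1}{4\sinh m_1\sinh m_2},
\]
with massless limits $1/(32\pi^2)$ and $-i/(4\pi)$. In general each term has the form $e^{iknm_1m_2/2\pi}F_1(m_1)F_2(m_2)$ with $n\in\mathbb Z$. The Laurent coefficients of $F_1$ and $F_2$ lie in $\mathbb Q(e^{i\pi/2k})$, and $F_1$ has a pole of order at most $N$. Taking the constant term shows that the massless ratio $Z(N,M)/Z(0,M)$ is a polynomial in $1/\pi$ of degree at most $N$ over this field.

The evaluation of $J_N$ holds for all $d_\alpha$ in the strip that obey \eqref{nonresonant}. It therefore also carries out, for all $N$ and any number of flavors, the residue calculation done in \cite{HN} for $N\le3$.

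\subsection{For $0<M<k$}
\label{sec:bulk}

We turn to \eqref{bilinear}, with $k$ real. For an integrable weight $W$ on a horizontal line, define
\[
\tau[W]=\sum_{N\ge0}\frac1{N!}\int d^Np\,\prod_aW(p_a)\,\det_{a,b}K(p_a-p_b).
\]
The series converges by Hadamard's inequality, and $\Xi_M(z)=\tau[zV_M]$. Put
\[
t=e^{m_2},\qquad \xi=e^{2\pi p/k},\qquad T_x(p)=t^{1/2}\,\frac{\xi-x}{t\xi+x}.
\]
We claim that, whenever the weights involved are integrable,
\begin{equation}
\begin{aligned}
(x_1-x_2)\,\tau[WT_{x_1}T_{x_2}]\,\tau[-W]
={}&x_1\,\tau[t^{-1/2}WT_{x_1}]\,\tau[-t^{1/2}WT_{x_2}]\\
&-x_2\,\tau[-t^{1/2}WT_{x_1}]\,\tau[t^{-1/2}WT_{x_2}].
\end{aligned}
\label{fay}
\end{equation}
This is the Hirota-Miwa equation for soliton tau functions \cite{Hirota,Miwa}. We include the short proof.

It suffices to treat weights consisting of point masses $w_1,\dots,w_n$ at distinct points $p_1,\dots,p_n$, for which $\tau[w]=\det\big(\delta_{jl}+w_jK(p_j-p_l)\big)$. Indeed, the part of degree $n$ in $W$ of either side is the integral of $\frac1{n!}\prod_jW(p_j)$ times the coefficient of $w_1\cdots w_n$ in its point-mass version.

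Set $\eta_j=-t\xi_j$ and $Q(X)=\prod_j(X-\eta_j)$, so that $K(p_j-p_l)=\frac{t^{1/2}}k\frac{\sqrt{\xi_j\xi_l}}{\xi_j-\eta_l}$. On polynomials $F$ of degree at most $n+1$, consider the functionals
\[
\phi_j(F)=F(\eta_j)+\frac{t^{3/2}\xi_jw_j}k\,\frac{Q'(\eta_j)}{Q(\xi_j)}\,F(\xi_j).
\]
Let $\Omega(x_1,x_2)$ be the determinant, in the monomial basis, of $\phi_1,\dots,\phi_n$ and the evaluations at $x_1$ and $x_2$. Pass to the basis consisting of $F_l=(X-x_1)(X-x_2)Q(X)/(X-\eta_l)$ together with $1$ and $X$. The determinant of this change of basis is a nonzero constant independent of $x_1,x_2$. The $F_l$ vanish at $x_1$ and $x_2$, and
\[
\phi_j(F_l)=(\eta_j-x_1)(\eta_j-x_2)\,Q'(\eta_j)\Big[\delta_{jl}+w_j\,T_{x_1}(p_j)T_{x_2}(p_j)\,\frac{t^{1/2}}k\frac{\xi_j}{\xi_j-\eta_l}\Big].
\]
Hence $\Omega(x_1,x_2)$ is a nonzero constant times $(x_1-x_2)Q(x_1)Q(x_2)\,\tau[wT_{x_1}T_{x_2}]$. Now take the Pl\"ucker relation
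\[
\Omega(x_1,x_2)\Omega(x_3,x_4)-\Omega(x_1,x_3)\Omega(x_2,x_4)+\Omega(x_1,x_4)\Omega(x_2,x_3)=0
\]
and divide it by $x_4\prod_{j=1}^4Q(x_j)$. Set $x_3=0$ and let $x_4\to\infty$. Since $T_0=t^{-1/2}$ and $T_\infty=-t^{1/2}$, the result is \eqref{fay}.

The link with the ABJ theory is that changing $M$ by one multiplies the weight by a factor $T_x$, up to a shift of the contour. Choose $x_1=e^{-i\pi M/k}$ and $x_2=e^{i\pi M/k}$, so that
\[
T_{x_{1,2}}(p)=\frac{\sinh\frac\pi k(p\pm\frac{iM}2)}{\cosh\big(\frac\pi k(p\pm\frac{iM}2)+\frac{m_2}2\big)} .
\]
Comparing factors in \eqref{VK} gives
\begin{equation}
\begin{gathered}
V_M(p+\tfrac i2)=-e^{-m_1/2}\,V_{M-1}(p)\,T_{x_1}(p),\qquad
V_M(p-\tfrac i2)=e^{m_1/2}\,V_{M-1}(p)\,T_{x_2}(p),\\
V_{M+1}=-V_{M-1}T_{x_1}T_{x_2}.
\end{gathered}
\label{shifts}
\end{equation}
For $0<M<k$ the lines $\Im p=\pm\frac12$ lie inside the strip \eqref{strip}, so $\tau[zV_M(\,\cdot\pm\frac i2)]=\Xi_M(z)$. Take $W=-zV_{M-1}$ in \eqref{fay}. The six tau functions become, in order,
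\[
\Xi_{M+1}(z),\quad \Xi_{M-1}(z),\quad \Xi_M(e^{m_-}z),\quad \Xi_M(e^{-m_-}z),\quad \Xi_M(-e^{m_+}z),\quad \Xi_M(-e^{-m_+}z).
\]
Dividing by $x_1$ proves \eqref{bilinear}.

\subsubsection*{Remark}
The argument does not require $M$ to be an integer. For $2|\Im p|+|\Re n|<k+1$, extend \eqref{Cn} by
\[
\mathcal C_n(p)=\exp\int_0^\infty\frac{d\omega}\omega\Big(\frac n{k\omega}-\frac{\cos(2p\omega)\sinh n\omega}{\sinh\omega\,\sinh k\omega}\Big).
\]
This is a ratio of double sine functions, with the standard asymptotics $e^{\pm\pi np/k}$ as $\Re p\to\pm\infty$. It satisfies $\mathcal C_1(p)=2\cosh\frac{\pi p}k$ and $\mathcal C_k(p)=2\cosh\pi p$. The addition formula for the cosine gives
\[
\mathcal C_n(p\pm\tfrac i2)=\mathcal C_{n-1}(p)\,\mathcal C_1(p\pm\tfrac{in}2).
\]
Define $V_M$ by the first expression in \eqref{flavors}. Then \eqref{shifts} holds, and by induction from $M=0$ this $V_M$ agrees with \eqref{VK} at integer $M$. For $0<\Re M<k$ it is holomorphic in \eqref{strip}, with $M$ replaced by $\Re M$. So \eqref{bilinear} holds throughout $0<\Re M<k$.

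For zero masses and $\Re M=k/2$, Kashaev, Mari\~no and Zakany \cite{KMZ} showed that $\Xi_M$ is, after rescaling $z$, the spectral determinant of
\[
e^{\hat u}+e^{i\pi(k-2M)}e^{-\hat u}+e^{\hat v}+e^{-\hat v},\qquad[\hat u,\hat v]=i\pi k .
\]
The $q$-Painlev\'e equation therefore holds for this quantum curve of local $\mathbb P^1\times\mathbb P^1$ at every positive Planck constant and mass parameter.

\subsection{For $M=0$}
\label{sec:edge}

Here the shifted contours run into poles of $V_0$, and the residue produces the factor $z$ in $c_0$. Put
\[
U(p)=\frac{e^{im_1p}}{2i\sinh\pi p}=e^{m_1/2}\,V_0(p+\tfrac i2)=-e^{-m_1/2}\,V_0(p-\tfrac i2).
\]
Let $\tau_\downarrow$ and $\tau_\uparrow$ denote $\tau$ on lines slightly below and slightly above the real axis. By \eqref{strip},
\begin{equation}
\tau_\downarrow[zU]=\Xi_0(e^{m_1/2}z),\qquad \tau_\uparrow[zU]=\Xi_0(-e^{-m_1/2}z).
\label{updown}
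\end{equation}
The residue of $U$ at $p=0$ is $1/(2\pi i)$. As in section~\ref{sec:integer}, only one variable can take it, and the remaining weights are then multiplied by $g(2\pi p/k)=T_1/T_{-t}$. Since $K(0)=t^{1/2}/\big(k(1+t)\big)$, we get
\begin{equation}
\tau_\downarrow[zU]-\tau_\uparrow[zU]=\frac{t^{1/2}z}{k(1+t)}\,\tau[z\widetilde U],\qquad \widetilde U=\frac{UT_1}{T_{-t}} .
\label{jump}
\end{equation}
From \eqref{VK} we have $V_1=UT_1$, and $\overline{V_1(-p)}=-U(p)/T_{-t}(p)$ for real $p$. As $K$ is real, the second equality gives $\Xi_{-1}(z)=\tau[-zU/T_{-t}]$.

Apply \eqref{fay} on the upper line, with $x_1=1$, $x_2=-t$ and $W=zU/T_{-t}$:
\[
(1+t)\,\Xi_1(z)\,\Xi_{-1}(z)=\tau[t^{-1/2}z\widetilde U]\,\tau_\uparrow[-t^{1/2}zU]+t\,\tau[-t^{1/2}z\widetilde U]\,\tau_\uparrow[t^{-1/2}zU].
\]
Eliminate $\widetilde U$ using \eqref{jump}. The products of two $\tau_\uparrow$ cancel, leaving
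\[
\frac zk\,\Xi_1(z)\,\Xi_{-1}(z)=\tau_\downarrow[t^{-1/2}zU]\,\tau_\uparrow[-t^{1/2}zU]-\tau_\downarrow[-t^{1/2}zU]\,\tau_\uparrow[t^{-1/2}zU].
\]
By \eqref{updown}, this is \eqref{bilinear} at $M=0$.

\subsection{For $m_1=m_2=0$}
\label{sec:massless}

For an even weight, $\tau=\tau^+\tau^-$. Here $\tau^\pm$ is defined on the half line $p>0$ with the kernel
\[
K_\pm(p,p')=K(p-p')\pm K(p+p'),
\]
and $\Xi^\pm_M(z)=\tau^\pm[zV_M]$. Both kernels are strictly positive there. As in section~\ref{sec:bulk}, we may work with point masses, now placing $w_j$ at each of the points $\pm p_j$ with $p_j>0$.

We first prove \eqref{wronskian}. Let $\theta=\pi M/k\in(0,\pi)$ and $x_{1,2}=e^{\mp i\theta}$. Then $T_{x_2}(-p)=-T_{x_1}(p)$, so $\tau[wT_{x_2}]=\tau[-wT_{x_1}]$. The right-hand side of \eqref{fay} with $W=-w$ is now a difference of squares, and we obtain
\begin{equation}
\Phi_+\Phi_-=\prod_{\pm}\tau^\pm[w]\;\tau^\pm[-wT_{x_1}T_{x_2}],\qquad
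\Phi_\sigma=\frac{\tau[-wT_{x_1}]-\sigma e^{i\theta}\,\tau[wT_{x_1}]}{1-\sigma e^{i\theta}} .
\label{factor}
\end{equation}

Each of the four factors on the right is irreducible in $\mathbb C[w_1,\dots,w_n]$. Indeed, it has the form $\det(\delta_{jl}+w_jB_{jl})$ with all $B_{jl}\ne0$, and so has degree one in each variable. A factorization would split the variables into two disjoint sets. For $j$ and $l$ in different sets, the coefficient of $w_jw_l$ would then force $B_{jl}B_{lj}=0$, a contradiction.

All the polynomials in \eqref{factor} have constant term one. By unique factorization, $\Phi_\sigma$ is the product of some of the four factors. To find which, put $c=\cosh\frac{2\pi p_1}k$ and $\gamma=\cos\theta$, and compare the coefficients of $w_1/(2k)$:
\[
\tau^\pm[w]:\ 1\pm\frac1c,\qquad
\tau^\pm[-wT_{x_1}T_{x_2}]:\ -\Big(1\pm\frac1c\Big)\frac{c-\gamma}{c+\gamma},\qquad
\Phi_\sigma:\ \frac{2(\sigma+\gamma)}{c+\gamma}.
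\]
There are finitely many possible choices, so for generic $p_1$ the coefficients must match as rational functions of $c$. The limit $c\to\infty$ shows that $\Phi_\sigma$ contains equally many factors of each kind. Neither $\Phi_+$ nor $\Phi_-$ is constant, so each contains one of each kind.

If the two factors have parities $\sigma_1$ and $\sigma_2$, their coefficients add up to
\[
\frac{(2\gamma+\sigma_1-\sigma_2)\,c+(\sigma_1+\sigma_2)\,\gamma}{c\,(c+\gamma)} .
\]
This forces $\sigma_1=\sigma$ and $\sigma_2=-\sigma$. Thus $\Phi_\sigma=\tau^\sigma[w]\,\tau^{-\sigma}[-wT_{x_1}T_{x_2}]$ for generic points, and for all points by continuity. Passing to the weight $zV_{M-1}$ and using \eqref{shifts}, we find
\begin{equation}
(1-\sigma e^{i\theta})\,\Xi^\sigma_{M-1}(z)\,\Xi^{-\sigma}_{M+1}(z)=\Xi_M(z)-\sigma e^{i\theta}\,\Xi_M(-z).
\label{solved}
\end{equation}
Add $\sigma e^{i\theta}$ times the same equation at $-z$, and divide by $1-\sigma e^{i\theta}$. This proves \eqref{wronskian}.

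For \eqref{wronskian0}, note that now $T_1=1/T_{-1}=\tanh\frac{\pi p}k$. Hence $\Xi_{-1}(z)=\Xi_1(-z)$, and $\widetilde U=V_1T_1$ is odd. An odd weight exchanges even and odd functions. Moreover $K_-(p,p')=T_1(p)K_+(p,p')T_1(p')$. Therefore
\[
\tau[z\widetilde U]=\det\big(1-z^2\,V_1T_1K_+\,V_1T_1K_-\big)=\det\big(1-z^2(V_1K_-)^2\big)=\Xi_1^-(z)\,\Xi_1^-(-z).
\]
Equations \eqref{updown} and \eqref{jump} then give the first relation below. Dividing \eqref{bilinear} at $M=0$ by it gives the second:
\[
\Xi_0(z)-\Xi_0(-z)=\frac z{2k}\,\Xi_1^-(z)\,\Xi_1^-(-z),\qquad
\Xi_0(z)+\Xi_0(-z)=2\,\Xi_1^+(z)\,\Xi_1^+(-z).
\]
Half their sum is \eqref{wronskian0}.

\section{Discussion}
\label{sec:discussion}

The ``mirror'' formula replaces $2N+M$ integrations by $N$, and \eqref{sum} removes the remaining ones for all ABJ theories with $0\le M\le k$. The bilinear relations have a simple origin in the same formula. The grand partition function is a soliton tau function, and by \eqref{shifts} a fractional brane acts on it as a Miwa shift combined with a translation of the contour. Neither step needs a five-dimensional gauge theory. This explains the observation in \cite{N24,HN} that the relations survive at masses for which no such theory is known. Our identities also extend to complex masses by analytic continuation.

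We have not treated $M\ge k+1$, where the estimate at the start of section~\ref{sec:proof} fails. For integer $k$, the duality cascade \cite{HK} either brings such ranks back to our range or gives zero. It would be interesting to find a version of \eqref{sum} in which the cascade and the symmetry $m_1\leftrightarrow m_2$ are both manifest.

Our results show that the spectral determinant of local $\mathbb P^1\times\mathbb P^1$ solves the $q$-Painlev\'e equation. They do not show that it is the particular solution predicted by topological strings \cite{BGT}, since that requires identifying the initial data.

Finally, \eqref{fay} holds for any integrable weight, so it is a natural tool for the bilinear relations conjectured in \cite{HN} for the Yang-Mills theory with several flavors. The $q$-Painlev\'e VI relations conjectured for a four-node quiver \cite{MN} involve kernels that are not of Cauchy type and would need a further argument.

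\end{document}
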